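# A quenched local limit theorem in every dimension for ancestral lineages of a branching annihilating random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oswald proved a law of large numbers and an annealed functional central limit theorem for an ancestral lineage in the stationary branching annihilating random walk, for offspring mean $\mu\in(1,e^2)$ and large range $R$. In the same regime we prove a quenched local limit theorem, uniform in the target site, in every dimension $d\ge1$. Relative to the Gaussian scale $n^{-d/2}$, the error is at most $n^{-1/4+o(1)}$ for $d=1$ and $n^{-1/2+o(1)}$ for $d\ge2$. The second exponent is optimal. We also prove a quenched almost sure invariance principle and find the diffusion constant to leading order in $R$. The method also gives the quenched local limit theorem on the backbone of oriented percolation in dimensions $1+1$ and $2+1$, for $p$ close to $1$.

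## 1. Introduction

### 1.1 The model

Write $|\cdot|$ for the sup-norm and $B(x,r)$ for its closed balls. Fix $\mu\in(1,e^2)$ and $R\in\mathbb N$, and put
$$\varphi(w)=\mu we^{-\mu w},\qquad \theta=\frac{\log\mu}{\mu},\qquad \mathsf Mf(x)=(2R+1)^{-d}\sum_{y\in B(x,R)}f(y).$$
The branching annihilating random walk (BARW) is the Markov chain on $\{0,1\}^{\mathbb Z^d}$ given by
$$\eta_{n+1}(x)=\mathbf 1\{U(x,n+1)\le\varphi(\mathsf M\eta_n(x))\},\tag{1.1}$$
where the $U(x,n)$ are i.i.d. uniform on $[0,1]$. We use two facts from [2].

* **(F1)** For large $R$ there is a unique non-trivial extremal invariant law $\nu_{\mu,R}$. From any non-empty initial state, the chain conditioned on non-extinction converges weakly to it.
* **(F2)** For every $a>0$, the iterates $\varphi^m$ converge to $\theta$ uniformly on $[a,1]$. This follows from [2, Lemma 4.1], restated as [1, Lemma 3.1(d)].

Let $(\eta_n)_{n\in\mathbb Z}$ be the stationary process with marginal $\nu_{\mu,R}$. Put $\rho=\mathbb P(\eta_0(0)=1)$ and $\mathbb P_0=\mathbb P(\cdot\mid\eta_0(0)=1)$. Given $\eta$, the ancestral lineage $X$ starts at $0$, and $X_{k+1}$ is uniform among the sites of $B(X_k,R)$ occupied in $\eta_{-k-1}$. Its quenched law is denoted by $P_\eta$.

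### 1.2 Previous results

Oswald [1] proved that, for large $R$, the lineage satisfies $X_n/n\to0$ and an *annealed* functional central limit theorem (CLT). His proof uses the regeneration theory of Birkner, Černý and Depperschmidt [3].

Birkner, Depperschmidt and Schlüter [4] proved a quenched CLT for $X_n/\sqrt n$ for the logistic branching random walk, and for an abstract class of models of the type considered in [3]. For the walk on the backbone of oriented percolation, a quenched CLT was proved in [5].

The only quenched *local* limit theorem for such lineages that I know of is due to Bethuelsen, Birkner, Depperschmidt and Schlüter [6], building on [7]. It concerns the oriented percolation backbone, requires $d\ge3$, and states convergence in $\ell^1$ without a rate. The authors leave open the case $d=2$, the case $d=1$ (which they expect to "require a completely new approach"), and the extension to population models of the type considered in [3].

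### 1.3 New results

Throughout, let
$$\alpha=\frac{\min(d,2)}4,\qquad \delta=\frac1{100(d+1)}.$$
Let $N_{k,m}(y)$ be the conditional expectation, given $\eta$, of the number of generation-$(k+m)$ descendants of the individual at site $y$ in generation $k$. It is $0$ if the site is vacant.

**Theorem 1.** Let $d\ge1$ and $\mu\in(1,e^2)$. There is $R_0(d,\mu)$ such that for every $R\ge R_0$ there is $\sigma>0$ with the following properties. Let $g_n$ be the density of $\mathcal N(0,\sigma^2nI)$.

**(a) Reproductive value.** The limit $W_k(y)=\rho^{-1}\lim_{m\to\infty}N_{k,m}(y)$ exists almost surely and in every $L^q$, $q<\infty$. It has mean $1$.

**(b) Quenched local limit theorem.** For $\mathbb P_0$-a.e. $\eta$, every $\varepsilon>0$ and all large $n$,
$$\sup_{y\in\mathbb Z^d}\big|P_\eta(X_n=y)-W_{-n}(y)g_n(y)\big|\le n^{-d/2-\alpha+\varepsilon},$$
$$\sum_{y\in\mathbb Z^d}\big|P_\eta(X_n=y)-W_{-n}(y)g_n(y)\big|\le n^{-\alpha+\varepsilon}.$$

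**(c) Quenched almost sure invariance principle.** For $\mathbb P_0$-a.e. $\eta$, the walk with law $P_\eta$ can be coupled with a standard Brownian motion $\mathcal B$ so that almost surely
$$|X_n-\sigma\mathcal B_n|=O(n^{1/2-\delta/10}).$$

**(d) Diffusion constant.** As $R\to\infty$, $\sigma^2=\frac{R^2}3\big(1+O(R^{-1/24})\big)$.

**(e) Optimality for $d\ge2$.** With positive $\mathbb P_0$-probability, the supremum in (b) is not $o(n^{-(d+1)/2})$.

Part (c) implies the quenched functional CLT and the law of the iterated logarithm. In particular it implies the main theorem of [1]. As there, the threshold on $R$ is not explicit. I do not prove that $\alpha=1/4$ is optimal for $d=1$.

**Theorem 2.** For every $d\ge1$ there is $p_0<1$ such that, for $p\ge p_0$, statements (b) and (c) hold for the walk of [6] on the backbone of oriented percolation. The prefactor is the function $\psi$ of Theorem 3 below.

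This settles the cases $d=1,2$ left open in [6] for $p$ near $1$, though not for all $p>p_c$.

### 1.4 Method

We use an induction on scales in place of regeneration times. Gaussian approximation below scale $T$ gives a nearly Lipschitz estimate for the quenched semigroup. By the maximum principle, only the *expectation* of the Lipschitz constant enters the increments of the relevant martingales. Azuma's inequality then gives Gaussian approximation at scale $T$ with a much smaller failure probability. The same estimates yield the rates in (b).

Several ingredients are borrowed:

* induction on scales for random walks in random environment, from [8, 9];
* regularity from homogenisation at all scales, from [10, 11];
* exposure of the environment by a martingale, from [12, 13];
* the form of the prefactor, from [6, 7, 12];
* in Section 6, the contraction idea of [2] and the estimate of [3] on sites not connected to infinity.

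## 2. A finite-size criterion

Let $d_W$ be the $L^1$-Wasserstein distance and let $d_{TV}(\nu,\nu')=\sup_E|\nu(E)-\nu'(E)|$. Write $\gamma_v^x=\mathcal N(x,vI)$ and $\gamma_v=\gamma_v^0$. We have
$$d_{TV}(\gamma^x_v,\gamma^y_v)\le\frac{\sqrt d\,|x-y|}{\sqrt{2\pi v}},\qquad d_W(\gamma_v,\gamma_{v'})\le \frac{C|v-v'|}{\sqrt v}.\tag{2.1}$$
Suppose $0\le F\le1$ and $|F(x)-F(y)|\le L|x-y|+L'$ on the union of the supports of $\nu$ and $\nu'$. Gluing optimal couplings gives, for any laws $\pi,\pi'$,
$$|\nu F-\nu'F|\le d_{TV}(\pi,\pi')+L\big(d_W(\nu,\pi)+d_W(\nu',\pi')\big)+L'.\tag{2.2}$$

Fix $A\ge8d$. Let $S=R^{-1}\mathbb Z^d$, and let $U$ be an i.i.d. field on $S\times\mathbb Z$. An **$A$-environment** consists of random Markov kernels $(P_k)_{k\in\mathbb Z}$ on $S$, together with approximations $(P^\ell_k)_{k\in\mathbb Z}$ for $\ell\ge1$, satisfying two conditions.

* **(A1)** Each of these families is a function of $U$ that commutes with space-time shifts. Its jumps have size at most $1$, and its law is invariant under signed permutations of the coordinates.
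* **(A2)** $P_k^\ell(x,\cdot)$ depends only on the $U(y,j)$ with $|y-x|\le\ell$ and $|j-k|\le\ell$. Moreover,
$$\mathbb P\big(P_0^\ell(0,\cdot)\ne P_0(0,\cdot)\big)\le AR^de^{-\ell/A}.$$

No ellipticity is assumed. Put $P_{s,t}=P_s\cdots P_{t-1}$ and $\bar p_t=\mathbb EP_{0,t}(0,\cdot)$. By symmetry, $\bar p_t$ is centred and has covariance $v_tI$ for some number $v_t$.

Call $(s,t,x)$ **good** if
$$d_W\big(P_{s,s+t}(x,\cdot),\gamma^x_{v_t}\big)\le t^{1/2-\delta}\tag{2.3}$$
and
$$d_{TV}\big(P_{s,s+t}(x,\cdot),P_{s,s+t}(y,\cdot)\big)\le \frac{A|x-y|}{\sqrt t}+t^{-\delta}\quad\text{for all }y\in S.\tag{2.4}$$
The induction hypothesis is
$$(H_t):\qquad \mathbb P\big((0,t,0)\text{ is not good}\big)\le e^{-\log^2t}\quad\text{and}\quad t/8\le v_t\le t.$$

**Theorem 3.** There is $T_*=T_*(d,A)$ with the following property. Consider an $A$-environment and an integer $T_0\ge T_*$ with $R\le T_0^A$. Suppose that, for some $s_0\in[\frac14,\frac34]$ and $\varepsilon_0\le\frac1{16}$,
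$$(H_t)\text{ holds and }|v_t/t-s_0|\le\varepsilon_0\qquad\text{for all integers }t\in[\log T_0,T_0].$$
Then $(H_t)$ holds for all $t\ge\log T_0$. The limit $\bar\sigma^2=\lim v_t/t$ exists, and
$$|\bar\sigma^2-s_0|\le\varepsilon_0+5T_0^{-1/3}.$$
The limit
$$\psi_n(y)=\lim_{m\to\infty}\sum_zP_{n-m,n}(z,y)$$
exists almost surely and in every $L^q$, $q<\infty$, and has mean $1$. After rescaling $S$ to $\mathbb Z^d$, statements (b) and (c) of Theorem 1 hold for almost every environment, with $\sigma=R\bar\sigma$ and with $\psi_n$ in place of $W_{-n}$.

Sections 3–5 prove this theorem.

## 3. Estimates at an admissible scale

Call an $A$-environment **admissible at $T$** if $R\le T^A$ and $(H_t)$ holds for $\log T\le t<T$. Throughout this section the environment is admissible at $T$, and $T$ is large. Constants and thresholds for $T$ depend only on $d$, $A$ and displayed exponents such as $\varepsilon$ and $q$. In particular, they do not depend on $R$.

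Write $Y\prec b$ if, for all $\varepsilon>0$ and $q<\infty$,
$$\mathbb P(|Y|>T^\varepsilon b)\le C_{\varepsilon,q}T^{-q},$$
uniformly in all other parameters. For deterministic $Y$ this means that $|Y|\le T^\varepsilon b$ for large $T$. Call an event **rare** if its probability is at most $Ce^{-c\log^4T}$.

Both notions are stable under union bounds over polynomially many indices. Since $R\le T^A$, a ball of radius $CT$ contains polynomially many sites. In particular, for fixed $\varepsilon>0$ and every $q$, with probability $1-O(T^{-q})$,
$$\text{all }(s,t,x)\text{ with }|s|,|x|\le20T\text{ and }T^\varepsilon/2\le t<T\text{ are good.}\tag{3.1}$$

Set
$$\ell=\lceil\log^4T\rceil,\qquad \omega=e^{-\log^3T},\qquad \tilde P=P^\ell.$$
A tilde marks any object built from $\tilde P$. By (A2), outside a rare event, $\tilde P_k(x,\cdot)=P_k(x,\cdot)$ for all $|k|,|x|\le20T$. The estimates below therefore transfer between $P$ and $\tilde P$.

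### 3.1 Regularity

For $u:S\to\mathbb R$ let
$$[u]_r=\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|+r}.$$
For $0\le m\le T$, let $\Lambda_{s,m}$ be the least number such that
$$|P_{s,s+m}u(x)-P_{s,s+m}u(y)|\le\Lambda_{s,m}(|x-y|+1)[u]_{\sqrt m}\tag{3.2}$$
for all $u$ and all $x,y\in B(0,10T)$. Since jumps are bounded, $\Lambda_{s,m}\le3T$. Note that $[u]_{\sqrt m}\le1$ if $u$ is $1$-Lipschitz, and $[u]_{\sqrt m}\le m^{-1/2}$ if $0\le u\le1$.

**Lemma 4.** We have $\Lambda_{s,m}\prec1$. Consequently,
$$\lambda:=1+\max_{m\le T}\mathbb E(\Lambda_{0,m}+\tilde\Lambda_{0,m})\prec1.$$

*Proof.* Take $s=0$, fix $\varepsilon$, and work on the event (3.1). Let $m_0=m$ and $m_{i+1}=\lceil m_i^{1-2\delta}\rceil$. Stop at the first $J$ with $m_J\le T^\varepsilon$; then $J\le C_\varepsilon$.

Put $u_i=P_{m_i,m}u$. Let $a_i$ be the seminorm $[u_i]_{\sqrt{m_i}}$ restricted to $B(0,10T+m_i)$. We claim that $a_{i+1}\le C(\log T)a_i$ for $i<J$.

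Let $t=m_i-m_{i+1}\in[m_i/2,m_i)$ and $x,y\in B(0,10T+m_{i+1})$. Let $(Y,Y')$ be a maximal coupling of $P_{m_{i+1},m_i}(x,\cdot)$ and $P_{m_{i+1},m_i}(y,\cdot)$. Put $r=\sqrt t\log T$. By (2.3) and $v_t\le t$,
$$E(|Y-x|-r)_+\le 2t^{1/2-\delta},$$
and the same holds for $Y'-y$. Using (2.4),
$$\begin{aligned}|u_{i+1}(x)-u_{i+1}(y)|&\le a_i\,E\big[(|Y-Y'|+\sqrt{m_i})\mathbf 1_{Y\ne Y'}\big]\\&\le a_i\Big(|x-y|+4t^{1/2-\delta}+(2r+\sqrt{m_i})\Big(\frac{A|x-y|}{\sqrt t}+t^{-\delta}\Big)\Big)\\&\le C(\log T)\,a_i\big(|x-y|+\sqrt{m_{i+1}}\big).\end{aligned}$$
This proves the claim.

Finally, bounded jumps give $|P_{0,m}u(x)-P_{0,m}u(y)|\le a_J(|x-y|+3m_J)$. Hence $\Lambda_{0,m}\le3T^\varepsilon(C\log T)^{C_\varepsilon}$ on (3.1). The bound on $\lambda$ follows because $\Lambda,\tilde\Lambda\le3T$. ∎

### 3.2 Displacement and spreading

**Lemma 5.** Fix $\varepsilon>0$. For $1\le m\le T$ we have $\bar p_m(B(0,T^\varepsilon\sqrt m)^c)\le\omega$, and in particular $v_m\prec m$. Outside a rare event,
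$$P_{s,s+m}\big(x,B(x,T^\varepsilon\sqrt m)^c\big)\le\omega\qquad\text{for all }|s|,|x|\le20T,\ 1\le m\le T.$$

*Proof.* Generate a walk $X$ from $0$ in the environment $\tilde P$, using independent uniform variables $V_0,V_1,\dots$. Let $\mathcal F_j$ be generated by the $U(\cdot,i)$ with $i\le j+\ell$ and the $V_i$ with $i<j$. Then $X_j$ is $\mathcal F_j$-measurable.

Let $f$ be a coordinate function, let $u_j=\tilde P_{j,m}f$, and put
$$M_j=\mathbb E[f(X_m)\mid\mathcal F_j]=\mathbb E[u_j(X_j)\mid\mathcal F_j].$$
Set $j'=\min(j+2\ell+1,m)$. The value $u_j(x)$ is an average of $u_{j'}$ over $B(x,2\ell+1)$. Therefore
$$|u_j(X_j)-u_{j'}(X_j)|\le(2\ell+2)\tilde\Lambda_{j',m-j'}.$$
Both $u_{j'}$ and $\tilde\Lambda_{j',m-j'}$ are independent of $\mathcal F_j$, and $\mathbb Eu_{j'}(x)=f(x)$ by symmetry. We obtain the deterministic bound
$$|M_j-f(X_j)|\le(2\ell+2)\lambda.$$

So $|M_0|$ and all increments of $M$ are at most $C\ell\lambda\prec1$. Azuma's inequality gives $\mathbb P(|X_m|>T^\varepsilon\sqrt m)\le Ce^{-T^\varepsilon}$. Returning to $P$, we get
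$$\bar p_m\big(B(0,T^\varepsilon\sqrt m)^c\big)\le Ce^{-c\log^4T}.$$
Markov's inequality, stationarity and a union bound give the quenched statement. ∎

**Lemma 6.** For $1\le m\le T$,
$$\sup_{|x|\le10T}\ \sup_{y}P_{s,s+m}(x,B(y,1))\prec m^{-d/2}.$$

*Proof.* Take $s=0$ and fix $\varepsilon$. Let $m_0=m$ and $m_{i+1}=\lceil m_i^{1-2\delta/(d+1)}\rceil$. Stop at the first $J$ with $m_J\le T^\varepsilon$; then $J\le C_\varepsilon$. Work on (3.1) and on the event of Lemma 5 with exponent $\varepsilon'=\varepsilon/C_\varepsilon$.

Fix $y$. Let $u_i(x)=P_{m-m_i,m}(x,B(y,1))$, and let $a_i$ be its maximum over $B(0,10T+m-m_i)$. For $i<J$ put
$$r=2T^{\varepsilon'}\sqrt{m_{i+1}},\qquad \varrho=\sqrt{m_{i+1}/m_i}.$$
By Lemma 5, $u_{i+1}\le a_{i+1}\mathbf 1_{B(y,r)}+\omega$ on the ball that defines $a_{i+1}$.

Apply (2.3) to a $1/r$-Lipschitz function lying between $\mathbf 1_{B(y,r)}$ and $\mathbf 1_{B(y,2r)}$. This gives
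$$P_{m-m_i,m-m_{i+1}}(x,B(y,r))\le C(r/\sqrt{m_i})^d+m_i^{-\delta}/\varrho\le CT^{d\varepsilon'}\varrho^d,$$
where the last step uses $\varrho^{d+1}\ge m_i^{-\delta}$.

Thus $b_i=m_i^{d/2}a_i$ satisfies $b_i\le CT^{d\varepsilon'}b_{i+1}+1$ and $b_J\le T^{d\varepsilon/2}$. It follows that $b_0\le C'_\varepsilon T^{2d\varepsilon}$, simultaneously for all $y$. ∎

### 3.3 Quenched versus annealed

**Lemma 7.** Let $f$ be a deterministic $1$-Lipschitz function, let $1\le m\le T$, and put $Y=P_{0,m}f(0)-\bar p_mf$. Uniformly in $f$ and $m$:

1. $Y\prec m^{1/2-\alpha}$;
2. the event $\{|Y|>T^{0.41}\}$ is rare.

*Proof.* Let $F=\tilde P_{0,m}f(0)$. Since $|\mathbb EF-\bar p_mf|\le1$, it suffices to estimate $F-\mathbb EF$.

Reveal $U$ on the cells $(z+[0,1)^d)\times\{j\}$, $z\in\mathbb Z^d$, one at a time and in order of increasing $j$. Only finitely many cells matter, and they have $-\ell\le j<m+\ell$.

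For the cell $(z,j)$ put $j_-=\max(j-\ell,0)$ and $j_+=\min(j+\ell+1,m)$, and write
$$F=\tilde P_{0,j_-}\,\tilde P_{j_-,j_+}\,\tilde P_{j_+,m}f(0).$$
The first factor depends only on noise before time $j$, and the last only on noise after time $j$. Resampling the cell changes only the rows of the middle factor indexed by $x\in B(z,3\ell+1)$. Each such row is supported in $B(x,2\ell+1)$. By (3.2), resampling therefore changes $F$ by at most
$$(4\ell+3)\,\tilde\Lambda_{j_+,m-j_+}\,\tilde P_{0,j_-}(0,B(z,3\ell+1)).$$
The factor $\tilde\Lambda_{j_+,m-j_+}$ is independent of everything revealed so far. So the corresponding increment of the Doob martingale is bounded by the predictable quantity
$$c_{z,j}=(4\ell+3)\lambda\,\tilde P_{0,j_-}(0,B(z,3\ell+1)).$$
These bounds satisfy
$$\sum_{z,j}c_{z,j}^2\le C\ell^{2d+3}\lambda^2Q,\qquad Q:=\sum_{k<m}\sup_y\tilde P_{0,k}(0,B(y,1)).$$
Azuma's inequality with predictable bounds gives, for deterministic $b>0$,
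$$\mathbb P\big(|F-\mathbb EF|>T^\varepsilon\sqrt b,\ Q\le b\big)\le2e^{-T^\varepsilon}.\tag{3.3}$$
By Lemma 6, $Q\prec m^{1-2\alpha}$. This proves (1).

For (2), let $n=\lceil\sqrt T\rceil$. Call $k\in[n,T]$ *exceptional* if
$$\sup_{|x|\le T}\sup_y\tilde P_{k-n,k}(x,B(y,1))>T^{-2/9}.$$
By Lemma 6 this has probability at most $T^{-2}$. These events are independent within each residue class modulo $2n$. Hence a given class contains $\ell$ or more exceptional times with probability at most $T^\ell T^{-2\ell}$. Outside a rare event, therefore,
$$Q\le n+2n\ell+T^{7/9}\le T^{4/5}.$$
Now apply (3.3) with $b=T^{4/5}$ and $\varepsilon=1/200$. ∎

### 3.4 The annealed law

**Lemma 8.** For $m,n\ge1$ with $m+n\le T$,
$$|v_{m+n}-v_m-v_n|\prec\sqrt{m+n}.\tag{3.4}$$
Moreover, $w_N:=d_W(\bar p_N,\gamma_{v_N})\prec1$ for all $N\le T$.

*Proof.* **Step 1: approximate convolution.** Let $N=m+n$, let $f$ be $1$-Lipschitz, and put $u=\tilde P_{m,N}f$ and $m'=\max(m-2\ell,0)$. By (3.2),
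$$|\tilde P_{0,m}u(0)-\tilde P_{0,m'}u(0)|\le(2\ell+1)\tilde\Lambda_{m,n}.$$
The function $u$ is independent of $\tilde P_{0,m'}$, and $\mathbb Eu$ is $1$-Lipschitz by stationarity. Take expectations, replace $m'$ by $m$ at cost $2\ell$, and return to $P$. This gives
$$d_W(\bar p_N,\bar p_m*\bar p_n)\le C\ell\lambda\prec1.\tag{3.5}$$

Now suppose instead that $f(0)=0$ and $|\nabla f(x)|\le C|x|^k$, with $k\in\{1,2\}$. Compose $f$ with the projection onto $B(0,2T^\varepsilon\sqrt N)$. By Lemma 5, this changes its integrals against the two measures in (3.5) by at most $CT^3\omega$. Hence
$$(\bar p_N-\bar p_m*\bar p_n)f\prec N^{k/2}.\tag{3.6}$$
The choice $f(x)=x_1^2$ gives (3.4).

**Step 2: smooth test functions.** Put $D_N=\bar p_N-\gamma_{v_N}$. Let $Z_N$ be the supremum of $|D_Nf|$ over all $f$ whose third partial derivatives are bounded by $1$. This is Zolotarev's metric.

Since $D_N$ annihilates polynomials of degree at most two, we may subtract from $f$ its second-order Taylor polynomial at $0$. Then $|\nabla f(x)|\le C|x|^2$ and $|\Delta f(x)|\le C|x|$. We have three estimates:

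* $(\bar p_N-\bar p_m*\bar p_n)f\prec N$, by (3.6);
* $|(\bar p_m*\bar p_n-\gamma_{v_m+v_n})f|\le Z_m+Z_n$;
* $|(\gamma_{v_m+v_n}-\gamma_{v_N})f|\le C|v_N-v_m-v_n|\sqrt{v_N+v_m+v_n}\prec N$, by the heat equation.

Thus $Z_N\le Z_m+Z_n+T^\varepsilon N$ for every fixed $\varepsilon$ and large $T$. Since $Z_1\le C$, repeated halving gives $Z_N\prec N$.

**Step 3: Lipschitz test functions.** Fix $\varepsilon$. Let $T^\varepsilon\le N\le T$, $m=\lfloor N/2\rfloor$ and $n=\lceil N/2\rceil$. Then $(H_m)$ and $(H_n)$ hold.

Let $f$ be $1$-Lipschitz on $\mathbb R^d$. By (3.4), (3.5) and (2.1), $D_Nf$ equals
$$(D_m*\gamma_{v_n})f+(\gamma_{v_m}*D_n)f+(D_m*D_n)f$$
up to an error $\prec1$. The third derivatives of $\gamma_v*f$ are bounded by $C/v$. By Step 2, the first two terms are $\prec1$.

For the third term, we claim that every bounded $2$-Lipschitz function $u$ satisfies
$$|D_nu|\le\|u\|_\infty+2.\tag{3.7}$$
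Put $r=n^{(1-\delta)/2}$ and $u^*=\gamma_{r^2}*u$. Averaging (2.3) and using $(H_n)$ gives $w_n\le2n^{1/2-\delta}$. Together with (2.1), this yields
$$|D_nu^*|+|\gamma_{v_n}(u-u^*)|\le C\|u\|_\infty\Big(\frac{w_n}r+\frac r{\sqrt n}\Big)\le Cn^{-\delta/2}\|u\|_\infty.$$
Averaging (3.2) gives, for $z\in S$,
$$|\bar p_nu-\bar p_nu(z+\cdot)|\le2\lambda\|u\|_\infty(|z|+1)/\sqrt n.$$
For $|z|>10T$ this bound is trivial. Rounding a $\gamma_{r^2}$-distributed shift to $S$ changes $u$ by at most $2$, so
$$|\bar p_n(u-u^*)|\le C\lambda n^{-\delta/2}\|u\|_\infty+2.$$
Since $n\ge T^\varepsilon/2$ and $\lambda\prec1$, we have $\lambda n^{-\delta/2}\to0$. This proves (3.7).

Let $F(x)=D_nf(x+\cdot)$. Applying (3.7) to $u=f(x+\cdot)-f(y+\cdot)$ gives $|F(x)-F(y)|\le|x-y|+2$. Hence
$$|(D_m*D_n)f|=|D_mF|\le w_m+2.$$
We have shown that $w_N\le w_{\lfloor N/2\rfloor}+T^\varepsilon$ for $T^\varepsilon\le N\le T$. For smaller $N$ use the trivial bound $w_N\le CN$. It follows that $w_N\le CT^\varepsilon\log T$. ∎

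## 4. Closing the induction

**Proposition 9.** If the environment is admissible at $T$, then the event that $(0,T,0)$ is not good is rare.

*Proof.* **The Wasserstein bound.** Put $r=T^{1/2-2\delta}$ and $N=\lceil T^{3\delta}\rceil$. For $z\in\mathbb Z^d$ with $|z|\le N$, let
$$\chi_z(x)=\prod_{i=1}^d(1-|x_i/r-z_i|)_+.$$
This function is $(d/r)$-Lipschitz. Let $\nu=P_{0,m}(0,\cdot)$ with $m\le T$. By Lemmas 7(2) and 8, outside a rare event,
$$|(\nu-\gamma_{v_m})\chi_z|\le (d/r)T^{5/12}\qquad\text{for all }|z|\le N.$$

Let $f$ be $1$-Lipschitz with $f(0)=0$, and put $f^*=\sum_{|z|\le N}f(rz)\chi_z$. Then $|f-f^*|\le r$ on $B(0,Nr)$, and $|f-f^*|(x)\le2|x|+r$ everywhere. Since $Nr\ge T^{1/2+\delta}$, Lemma 5 shows that, outside a rare event, the complement of $B(0,Nr)$ contributes $o(1)$. Taking the supremum over $f$,
$$d_W(\nu,\gamma_{v_m})\le2r+CN^{d+1}T^{5/12}+o(1)\le3r.$$
Here we used $N^{d+1}\le CT^{0.03}$ and $r\ge T^{0.49}$. By stationarity and a union bound, outside a rare event,
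$$d_W\big(P_{0,m}(x,\cdot),\gamma^x_{v_m}\big)\le3T^{1/2-2\delta}\qquad\text{for all }m\le T,\ |x|\le T.\tag{4.1}$$
This implies (2.3) for $(0,T,0)$.

**The total variation bound.** Let $n=\lceil T^{1-\delta}\rceil$ and $s_i=\lceil T/2\rceil+2ni$ for $0\le i<\ell$. Then $s_i+n\le T$. The variables $\tilde\Lambda_{s_i,n}$ are independent, and each is at most $T^{\delta/4}$ with probability at least $1/2$. So, outside a rare event, $\Lambda_{s,n}\le T^{\delta/4}$ for some $s=s_i$.

For $E\subset S$ let $F=P_{s,T}\mathbf 1_E$. By (3.2),
$$|F(x)-F(y)|\le T^{-1/2+3\delta/4}(|x-y|+1)\qquad\text{on }B(0,10T).$$
Let $|y|\le\sqrt T$. Apply (2.2) with $\pi=\gamma_{v_s}$ and $\pi'=\gamma^y_{v_s}$, using (4.1) and $v_s\ge T/16$. This gives
$$|P_{0,T}(0,E)-P_{0,T}(y,E)|\le\frac{2\sqrt d\,|y|}{\sqrt T}+7T^{-5\delta/4}.$$
Thus (2.4) holds for $|y|\le\sqrt T$. It is trivial for larger $y$. ∎

Choose $T_*$ so that $5T_*^{-1/3}\le1/16$, and so that the following two bounds hold whenever $T\ge T_*$ and the environment is admissible at $T$:

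* the probability in Proposition 9 is at most $e^{-\log^2T}$;
* $|v_T-v_{\lfloor T/2\rfloor}-v_{\lceil T/2\rceil}|\le T^{2/3}$, which is possible by (3.4).

Assume the hypotheses of Theorem 3 and argue by induction on $T>T_0$. If $(H_t)$ holds for $\log T_0\le t<T$, then the environment is admissible at $T$. The first bound gives the probability estimate in $(H_T)$. For $2^jT_0<T\le2^{j+1}T_0$, the second bound gives inductively
$$|v_T/T-s_0|\le\varepsilon_0+\sum_{i=0}^j(2^iT_0)^{-1/3}\le\varepsilon_0+5T_0^{-1/3}\le\tfrac18.\tag{4.2}$$
So $(H_T)$ holds. The environment is therefore admissible at every $T\ge T_0$.

## 5. The limit theorems

We now finish the proof of Theorem 3. The environment is fixed, so constants may depend on $R$. The results of Section 3 are available for every large $T$.

By (3.4), $|v_{m+n}-v_m-v_n|\le C_\varepsilon(m+n)^{1/2+\varepsilon}$ for all $m,n$. Hence $\lim_j2^{-j}v_{2^jm}$ exists, is additive in $m$, and lies within $C_\varepsilon m^{1/2+\varepsilon}$ of $v_m$. Therefore
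$$v_m=\bar\sigma^2m+O(m^{1/2+\varepsilon}),\tag{5.1}$$
and (4.2) gives the stated bound on $\bar\sigma^2$.

For the rest of this section, rescale $S$ to $\mathbb Z^d$ and put $\sigma=R\bar\sigma$. Combine Lemmas 7(1) and 8 with (2.1) and (5.1). For deterministic $1$-Lipschitz $f$ on $\mathbb R^d$ and $0\le t\le T$, we obtain
$$P_{s,s+t}f(x)-g_t*f(x)\prec(1+t)^{1/2-\alpha},\tag{5.2}$$
where $g_0*f=f$. The same holds for $\tilde P$.

### 5.1 The kernel as a function of its starting point

Fix $(y,n)$ and let $h_m(z)=P_{n-m,n}(z,y)$. Extend $h_m$ to $\mathbb R^d$ by multilinear interpolation, so that
$$\psi^{(m)}:=\sum_{z\in\mathbb Z^d}h_m(z)=\int h_m.$$

**Lemma 10.** For $1\le m\le T$,
$$\|h_m\|_\infty\prec m^{-d/2},\qquad \operatorname{Lip}(h_m)\prec m^{-(d+1)/2}.\tag{5.3}$$
For $m<m'\le\min(3m,T)$, the function $r_{m,m'}=h_{m'}-g_{m'-m}*h_m$ satisfies
$$\|r_{m,m'}\|_\infty\prec m^{-d/2-\alpha},\qquad\int\Big(1+\frac{|z-y|}{\sqrt m}\Big)|r_{m,m'}(z)|\,dz\prec m^{-\alpha}.\tag{5.4}$$

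*Proof.* By stationarity take $(y,n)=(0,0)$. The first bound in (5.3) follows from Lemma 6. The second is trivial for $m=1$. For $m\ge2$, write $h_m=P_{-m,-\lfloor m/2\rfloor}h_{\lfloor m/2\rfloor}$ and apply (3.2) to neighbouring sites.

For (5.4), put $t=m'-m$ and $t'=\max(t-2\ell,0)$. Let $z$ be a lattice point with $|z|\le2RT$. Then
$$|h_{m'}(z)-P_{-m',-m'+t'}h_m(z)|+|g_t*h_m(z)-g_{t'}*h_m(z)|\le C\ell\operatorname{Lip}(h_m).$$
Outside a rare event,
$$P_{-m',-m'+t'}h_m(z)=\tilde P_{-m',-m'+t'}\tilde h_m(z)\quad\text{and}\quad h_m=\tilde h_m.$$
The function $\tilde h_m$ is independent of the kernel acting on it here. So we may condition on $\tilde h_m$ and apply (5.2). This gives
$$r_{m,m'}(z)\prec m^{-(d+1)/2}m^{1/2-\alpha}=m^{-d/2-\alpha}.$$
Take a union bound over these $z$. By (5.3), $\operatorname{Lip}(r_{m,m'})\prec m^{-(d+1)/2}$, so the bound extends to all real $z$ in the same ball.

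By Lemma 5, outside a rare event, $h_m$ and $h_{m'}$ are at most $\omega$ outside $B(0,2RT^\varepsilon\sqrt m)$. They vanish outside $B(0,RT+1)$. Together with Gaussian tail bounds, this shows that the region $|z|>4RT^\varepsilon\sqrt m$ contributes less than any negative power of $T$ to both quantities in (5.4). The remaining region has volume at most $CT^{d\varepsilon}m^{d/2}$, and (5.4) follows. ∎

### 5.2 The prefactor

We have $\psi^{(m')}-\psi^{(m)}=\int r_{m,m'}$ and $0\le\psi^{(m)}\le(2Rm+1)^d$. Using (5.4) with $T=3m$,
$$\Big\|\max_{m\le m'\le2m}|\psi^{(m')}-\psi^{(m)}|\Big\|_{L^q}\le C_{q,\varepsilon}m^{-\alpha+\varepsilon}.$$
Summing over dyadic scales shows that $\psi^{(m)}\to\psi_n(y)$ almost surely and in $L^q$, with
$$\|\psi^{(m)}-\psi_n(y)\|_{L^q}\le C_{q,\varepsilon}m^{-\alpha+\varepsilon}.\tag{5.5}$$
Also $\mathbb E\psi^{(m)}=\sum_z\bar p_m(y-z)=1$, so $\mathbb E\psi_n(y)=1$.

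### 5.3 The local limit theorem

Take $T=n$. Let $m_0=n$ and $m_{i+1}=\lfloor m_i/2\rfloor$, ending at $m_J=1$. For $m\le n/2$ put
$$H_m=\int\big(g_{n-m}(z)-g_n(y)\big)h_m(z)\,dz.$$
By the definitions,
$$P_{0,n}(0,y)=h_n(0)=g_n(y)\psi^{(m_1)}+H_{m_1}+r_{m_1,n}(0).\tag{5.6}$$

Let $m'=m_i$ and $m=m_{i+1}$, with $i\ge1$. The semigroup property of $g$ gives
$$H_{m'}-H_m=\int\big(g_{n-m'}(z)-g_n(y)\big)r_{m,m'}(z)\,dz.$$
Since $m'\le n/2$, the bounds on the space and time derivatives of $g$ give
$$|g_{n-m'}(z)-g_n(y)|\le Cn^{-(d+1)/2}\big(|z-y|+\sqrt{m'}\big).$$
By (5.4) and $\alpha\le1/2$,
$$H_{m'}-H_m\prec n^{-(d+1)/2}m^{1/2-\alpha}\le n^{-d/2-\alpha}.$$
There are $O(\log n)$ such terms, and $|H_1|\le Cn^{-(d+1)/2}$. So $H_{m_1}\prec n^{-d/2-\alpha}$. Inserting this, (5.4) and (5.5) into (5.6) yields
$$P_{0,n}(0,y)-\psi_n(y)g_n(y)\prec n^{-d/2-\alpha},$$
uniformly in $y$.

Take a union bound over $|y|\le Rn^{1/2+\varepsilon}$. The quenched mass of the remaining sites is at most $\omega$ outside a rare event, by Lemma 5. The sum of $\psi_n(y)g_n(y)$ over those sites has expectation smaller than any negative power of $n$. Markov's inequality and Borel–Cantelli now give both bounds in (b).

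### 5.4 The almost sure invariance principle

Let $n_i=i^{4/\delta}$ and $t_i=n_{i+1}-n_i\asymp n_i^{1-\delta/4}$. By $(H_{t_i})$, (5.1) and Borel–Cantelli, almost every environment satisfies, for all large $i$ and all $|x|\le Rn_i$,
$$d_W\big(P_{n_i,n_{i+1}}(x,\cdot),\gamma^x_{\sigma^2t_i}\big)\le Cn_i^{1/2-\delta}.$$
Almost every environment also satisfies the quenched bound of Lemma 5, with $T=n_{i+1}$ and $\varepsilon=\delta/100$, for all large $i$. Fix an environment with both properties.

Use optimal couplings one block at a time. This produces variables $Z_i$ with conditional law $\gamma_{\sigma^2t_i}$ given the past, and with
$$E|X_{n_{i+1}}-X_{n_i}-Z_i|\le Cn_i^{1/2-\delta}$$
for large $i$. The $Z_i$ are independent. Adding Brownian bridges, we realise them as the increments of $\sigma\mathcal B$.

Since $\sum_in_i^{-\delta/2}<\infty$, almost surely
$$\sum_in_i^{-1/2+\delta/2}\,|X_{n_{i+1}}-X_{n_i}-Z_i|<\infty.$$
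Hence $|X_{n_i}-\sigma\mathcal B_{n_i}|=O(n_i^{1/2-\delta/2})$. By Lemma 5, Gaussian tail bounds and Borel–Cantelli, both processes oscillate on $[n_i,n_{i+1}]$ by
$$O\big(n_i^{\delta/100}\sqrt{t_i}\big)=O\big(n_i^{1/2-\delta/10}\big).$$
This proves (c) and completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 1

In Sections 6.1–6.3, $R$ is large and constants depend only on $d$ and $\mu$. We have $|\varphi'|\le\mu$ on $[0,\infty)$ and $|\varphi'(\theta)|=|1-\log\mu|<1$. Fix $b\in(0,\theta/2)$ and $\kappa\in(0,1)$ such that
$$|\varphi'|\le\kappa\quad\text{on }\mathcal I=[\theta-b,\theta+b].$$
Let $(\xi^s_n)_{n\ge s}$ be the solution of (1.1) started at time $s$ with all sites occupied.

### 6.1 Deterministic approximation

Put $\zeta=R^{-1/4}$. Partition $\mathbb Z^d$ into cubes of side $\lceil R^{3/4}\rceil$, called *tiles*. A tile is *regular at time $n$* if the empirical distribution function of $U(\cdot,n)$ on it is uniformly within $\zeta$ of the uniform distribution function.

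The Dvoretzky–Kiefer–Wolfowitz inequality bounds the probability of a larger deviation, for a sample of size $N$, by $2e^{-2N\zeta^2}$. So a tile is irregular with probability at most $2e^{-2R^{1/4}}$.

For every configuration $\xi$, the function $\mathsf M\xi$ oscillates by at most $C\zeta$ on a tile. Consider any solution of (1.1), and a tile that is regular at time $n+1$. The fraction of the tile occupied by $\xi_{n+1}$ is then $\varphi(\mathsf M\xi_n(y))+O(\zeta)$, for any $y$ in the tile. Tiles that cross the boundary of $B(x,R)$ cover a fraction $O(\zeta)$ of this ball. Hence, if all tiles meeting $B(x,R)$ are regular at time $n+1$,
$$\big|\mathsf M\xi_{n+1}(x)-\mathsf M[\varphi(\mathsf M\xi_n)](x)\big|\le C\zeta.\tag{6.1}$$

**Lemma 11.** There is an integer $K=K(d,\mu)$ such that the following holds for all $R\ge2$. Let $w_0:\mathbb Z^d\to[0,1]$ satisfy $w_0\ge\theta/2$ on $B(0,R)$, and let $w_{n+1}=\mathsf M[\varphi(w_n)]$. Then $|w_n-\theta|\le b/2$ on $B(0,2R)$ for all $n\ge K$.

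*Proof.* Choose $\mu_0\in(1,\mu)$ and $a\in(0,\theta/2)$ with $\varphi(w)\ge\mu_0\min(w,a)$ on $[0,1]$. By induction,
$$w_n\ge a4^{-dn}\quad\text{on }B(0,R+n\lfloor R/2\rfloor).$$

Choose an integer $L\ge2$ with $\mu_1:=\mu_0\cos^d(\pi/2L)>1$, and let
$$\chi(x)=\mathbf 1_{|x|\le LR}\prod_{i=1}^d\cos\frac{\pi x_i}{2LR}.$$
Within distance $R$ of its support, the truncated cosine dominates the cosine. The addition formula therefore gives $\mathsf M\chi\ge\cos^d(\pi/2L)\chi$. Thus, for $0<c\le a$,
$$w_n\ge c\chi(\cdot-x)\quad\Longrightarrow\quad w_{n+1}\ge\mu_1c\,\chi(\cdot-x).$$

These two facts show that for each $r$ there is $n_r$, independent of $R$ and $w_0$, such that $w_n\ge a$ on $B(0,rR)$ for all $n\ge n_r$.

By (F2), choose $m$ with $\varphi^m([a,1])\subset[\theta-b/2,\theta+b/2]$. Each $\varphi^i([a,1])$ is an interval, so it is stable under averaging. Hence $K=n_{m+2}+m$ works. ∎

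### 6.2 Locality, uniformly in $R$

A *path* is a sequence $x_1,\dots,x_\ell$ with $x_\ell=0$ and steps of size at most $R$. A time $n\in[0,\ell)$ is *bad* for the path and for $\xi^s$ if $\mathsf M\xi^s_n(x_{n+1})\notin\mathcal I$.

**Lemma 12.** Fix $a>0$. For large $R$, all $s\le0$ and all $\ell\ge1$, the probability that some path has at least $a\ell$ bad times is at most $C_ae^{-\ell/K}$.

*Proof.* **Blocks.** Write $\xi=\xi^s$ and $t_j=s+jK$. Call $(z,j)\in\mathbb Z^d\times\mathbb Z$ *open* if all tiles meeting $B(Rz,(2K+2)R)$ are regular at all times in $(t_j,t_{j+1}]$. Different levels $j$ are independent. Within a level, the range of dependence is bounded uniformly in $R$. The probability $\varepsilon_R$ of being closed tends to $0$ as $R\to\infty$.

Suppose that $(z',j-1)$ and $(z,j)$ are open, that $|z-z'|\le1$, and that $\mathsf M\xi_{t_{j-1}}\ge\theta/2$ on $B(Rz',R)$. Iterate (6.1) for at most $2K$ steps and use Lemma 11. For large $R$ this gives
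$$\mathsf M\xi_n\in\mathcal I\quad\text{on }B(Rz,R)\text{ for }t_j\le n\le t_{j+1}.\tag{6.2}$$

The *cluster* of $(z,j)$ is the set of sites reachable from it by steps $(y,i)\to(y\pm e_1,i-1)$, each of which leaves an open site. Call $(z,j)$ *dry* if its cluster is finite. Since $\mathsf M\xi_{t_0}\equiv1$ and $\theta-b\ge\theta/2$, induction along an open path shows that (6.2) holds whenever $j\ge1$ and $(z,j)$ is not dry.

**Finite clusters.** The event that the cluster has depth exactly $h$ depends only on the levels $j-h,\dots,j$. We claim that
$$\mathbb P(\text{depth}=h)\le\varepsilon_1^{h+1},\qquad\text{where }\varepsilon_1\to0\text{ as }R\to\infty.\tag{6.3}$$
This is the usual contour argument. Draw the two steps as north and east in $\mathbb Z^2$, and put a unit square around each site of the cluster. The outer boundary is a circuit through a fixed corner, of some length $L\ge2h+4$. Half of its edges are north or east sides of cluster squares, and the sites of those squares are closed. So the circuit determines at least $L/4$ closed sites, of which at least $cL$ are independent. Summing $4^L\varepsilon_R^{cL}$ over $L\ge2h+4$ gives (6.3).

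**Dry sites along a sequence.** Fix sites $(z_j,j)$ on $m$ consecutive levels. Take the highest dry one, with depth $h$, and discard the levels $j-h,\dots,j$. Repeat among the remaining lower levels. This covers all dry indices by disjoint intervals, and the corresponding depth events are independent. Summing over the possible families of intervals,
$$\mathbb P(\text{at least }am/2\text{ of the sites are dry})\le\varepsilon_1^{am/4}\Big(1+\sum_{h\ge0}\varepsilon_1^{(h+1)/2}\Big)^m\le(2\varepsilon_1^{a/4})^m.$$

**Conclusion.** The interval $[0,\ell)$ meets $m\in[\ell/K,\ell/K+2]$ of the intervals $[t_j,t_{j+1})$. Given a path, choose a time $n\in[0,\ell)$ in each of them, a bad one if possible. Choose $z_j$ with $|Rz_j-x_{n+1}|\le R$.

Consecutive $z_j$ differ by at most $2K+2$, and the last has norm at most $K+1$. So at most $C^m$ sequences arise. If the path has at least $a\ell$ bad times, then by (6.2) at least $a\ell/K-1$ of the chosen sites are dry. This number is at least $am/2$ once $\ell\ge C_a$. Finally, $C^m(2\varepsilon_1^{a/4})^m\le e^{-m}$ for large $R$. ∎

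**Proposition 13.** For large $R$, the limit $\eta_n(x)=\lim_{s\to-\infty}\xi^s_n(x)$ exists almost surely and is the stationary BARW. Moreover,
$$\mathbb P\big(\eta_n(x)\ne\xi_n^{n-\ell}(x)\big)\le Ce^{-c\ell},$$
with constants independent of $R$.

*Proof.* Take $s,s'\le0$ and let $J_n=|\xi^s_n-\xi^{s'}_n|$. Put $\kappa_n(x)=\kappa$ if both $\mathsf M\xi^s_n(x)$ and $\mathsf M\xi_n^{s'}(x)$ lie in $\mathcal I$, and $\kappa_n(x)=\mu$ otherwise. Let $\mathcal G_n$ be generated by the noise up to time $n$. By (1.1),
$$\mathbb E[J_{n+1}(x)\mid\mathcal G_n]\le\kappa_n(x)\,\mathsf MJ_n(x).$$

Define $Y_0=1$ and $Y_{n+1}(x)=\kappa_n(x)\max_{B(x,R)}Y_n$. Then $Y_{n+1}$ is $\mathcal G_n$-measurable, and
$$\mathbb E\Big[\frac{J_{n+1}(x)}{Y_{n+1}(x)}\,\Big|\,\mathcal G_n\Big]\le\mathsf M\Big[\frac{J_n}{Y_n}\Big](x).$$
Hence $\mathbb E[J_\ell(0)/Y_\ell(0)]\le1$.

The variable $Y_\ell(0)$ is the maximum over paths of $\prod_{n<\ell}\kappa_n(x_{n+1})$. Choose $a>0$ with $(\mu/\kappa)^{2a}=\kappa^{-1/2}$. Apply Lemma 12 to both processes. Except with probability $Ce^{-\ell/K}$, we get $Y_\ell(0)\le\kappa^{\ell/2}$. Therefore
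$$\mathbb P(J_\ell(0)=1)\le\kappa^{\ell/2}+Ce^{-\ell/K}.$$

Shift invariance and Borel–Cantelli give the limit and the stated bound. The limit is stationary, is adapted to $(\mathcal G_n)$, and solves (1.1). The process started with all sites occupied almost surely never dies out, so (F1) identifies the marginal of the limit as $\nu_{\mu,R}$. ∎

Let $P_k(x,\cdot)$ be uniform on the sites of $B(x,R)$ occupied in $\eta_{-k-1}$. If there are none, let it be uniform on $B(x,R)$. A lineage started at an occupied site never uses this second rule. Define $P_k^\ell$ in the same way from $\xi^{-k-\ell}_{-k-1}$.

Reverse the time index of $U$ and divide space by $R$. By Proposition 13 we obtain an $A$-environment, for every sufficiently large $A=A(d,\mu)$.

### 6.3 The initial scales

We first claim that, with probability at least $1-e^{-R^{1/5}}$,
$$\eta_n\text{ occupies a fraction }\theta+O(\zeta)\text{ of each tile meeting }B(0,R^2),\quad\text{for }-R\le n\le0.\tag{6.4}$$
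By Proposition 13 we may replace $\eta$ by $\xi^{-2R}$. We may also assume that all tiles meeting $B(0,5R^2)$ are regular at all times in $[-2R,0]$.

Let $E_i$ be the maximum of $|\mathsf M\xi^{-2R}_{i-2R}-\theta|$ on $B(0,4R^2-iR)$. By Lemma 11 and (6.1), $E_K\le b$. From then on, (6.1) gives $E_{i+1}\le\kappa E_i+C\zeta\le b$. So $E_i\le C\zeta$ for $R-1\le i\le2R$, and regularity of the tiles gives (6.4).

Now work on $S=R^{-1}\mathbb Z^d$. Put $T_0=\lceil R^{1/8}\rceil$, and let $\upsilon$ be the uniform law on $[-1,1]^d$. On the event (6.4), for $0\le k<T_0$ and $|x|,|y|\le2T_0$,
$$d_W\big(P_k(x,x+\cdot),\upsilon\big)\le C\zeta,\qquad d_{TV}\big(P_k(x,\cdot),P_k(y,\cdot)\big)\le C|x-y|.\tag{6.5}$$
The first bound follows by matching mass tile by tile. For the second, each of the two unit balls contains at least $cR^d$ occupied sites, while their symmetric difference contains at most $C|x-y|R^d$ sites.

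Coupling step by step, we get
$$d_W\big(P_{0,t}(x,x+\cdot),\upsilon^{*t}\big)\le C\zeta t\qquad\text{for }t,|x|\le T_0.\tag{6.6}$$
The function $x_1^2$ is $2t$-Lipschitz on $B(0,t)$. Averaging (6.6) over the environment therefore gives
$$|v_t-t/3|\le C\zeta t^2\le C\qquad\text{for }t\le T_0.\tag{6.7}$$

We use two classical bounds:
$$d_W(\upsilon^{*t},\gamma_{t/3})\le C,\qquad d_{TV}\big(\upsilon^{*t},\upsilon^{*t}(\cdot-y)\big)\le C_d|y|/\sqrt t.\tag{6.8}$$
The first is Esseen's $L^1$ form of the Berry–Esseen theorem, applied to each coordinate. The second holds because each coordinate has a unimodal density bounded by $C/\sqrt t$.

Let $\log T_0\le t\le T_0$ and work on (6.4). By (6.6)–(6.8),
$$d_W(P_{0,t}(0,\cdot),\gamma_{v_t})\le C\le t^{1/2-\delta}.$$
Next, let $|y|\le\sqrt t$ and apply (2.2) to $F=P_{t-1}\mathbf 1_E$. This function is $C$-Lipschitz on $B(0,2T_0)$ by (6.5). Take for $\pi$ and $\pi'$ the law $\upsilon^{*(t-1)}$ and its translate by $y$. We obtain
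$$d_{TV}\big(P_{0,t}(0,\cdot),P_{0,t}(y,\cdot)\big)\le2C_d|y|/\sqrt t+C\zeta t.$$
Here $C\zeta t\le CR^{-1/8}\le t^{-\delta}$.

Take $A\ge2C_d$. For large $R$, all hypotheses of Theorem 3 then hold, with $s_0=1/3$ and $\varepsilon_0=CR^{-1/8}$. This proves (c) and (d). It also proves (b) with $\psi_n$ in place of $W_{-n}$.

### 6.4 Identification of the prefactor

Fix $R$ and return to $\mathbb Z^d$. With $h_m=P_{-m,0}(\cdot,0)$,
$$N_{0,m}(0)-\rho\psi^{(m)}=\sum_z(\eta_m(z)-\rho)h_m(z).$$
Take $T=m$ and partition $\mathbb Z^d$ into cubes of side $r=\lceil m^{1/4}\rceil$.

The average of $\eta_m-\rho$ over a cube is $\prec r^{-1/2}$. To see this, replace $\eta_m$ by the $2R\ell$-dependent field $\xi_m^{m-\ell}$, using Proposition 13. Then apply Hoeffding's inequality on each residue class modulo $2R\ell+1$.

By Lemma 5, only the cubes meeting $B(0,Rm^{1/2+\varepsilon})$ contribute. By (5.3),
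$$N_{0,m}(0)-\rho\psi^{(m)}\prec r^{-1/2}+rm^{-1/2}\le Cm^{-1/8}.$$
The left side is deterministically bounded by a polynomial in $m$. It therefore tends to $0$ almost surely and in every $L^q$. By stationarity, $W_{-n}(y)=\psi_n(y)$. This proves (a) and (b).

### 6.5 Optimality

Let $E$ be the event that $\eta_0(0)=\eta_0(e_1)=1$ and that $\eta_{-1}$ vanishes on $B(0,R)\triangle B(e_1,R)$.

Given $\eta_{-2}$, the variables $\eta_{-1}(x)$ are independent, and each equals $1$ with probability at most $1/e$. So, with positive probability, $\eta_{-1}(0)=1$ and $\eta_{-1}$ vanishes on the symmetric difference. One more step of (1.1) shows that $\mathbb P(E)>0$.

On $E$ we have $P_{0,n}(0,\cdot)=P_{0,n}(e_1,\cdot)$ for all $n\ge1$. Put
$$\Delta_n(x)=\sup_y|P_{0,n}(x,y)-W_{-n}(y)g_n(y-x)|,\qquad \mathcal Q_n=[\sqrt n,2\sqrt n]^d\cap\mathbb Z^d.$$
By (b) and (c), the sums of $W_{-n}g_n$ and of $g_n$ over $\mathcal Q_n$ have the same positive limit. Hence $\max_{\mathcal Q_n}W_{-n}\ge1/2$ for large $n$. On $\mathcal Q_n$ we also have $|g_n(y)-g_n(y-e_1)|\ge cn^{-(d+1)/2}$. So, almost surely on $E$ and for large $n$,
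$$\Delta_n(0)+\Delta_n(e_1)\ge\tfrac c2\,n^{-(d+1)/2}.$$
Translation invariance gives (e). This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

The sites of $\mathbb Z^d\times\mathbb Z$ are open independently with probability $p$. Directed paths use steps $(x,k)\to(y,k+1)$ with $|x-y|\le1$. The *backbone* is the set of sites from which an infinite open path starts. From a backbone site, the walk jumps uniformly to a backbone neighbour at the next level. From any other site, it jumps uniformly to a neighbour at the next level.

Take $R=1$. Define $P_k^\ell$ by replacing connection to infinity with connection to level $k+\ell$. Condition (A1) is clear.

For (A2), consider the full cluster of a site, formed by all steps that leave open sites. Suppose that it has finite depth $H$. The planar cluster of the root, formed by the steps $\pm e_1$, has some depth $h_1\le H$. If $h_1<H$, restart from the lexicographically first site of the full cluster at depth $h_1+1$. This site is determined by the earlier levels. Continuing in this way writes $H+1=\sum_i(h_i+1)$.

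The contour bound (6.3) applies to each planar cluster, with $\varepsilon_1\to0$ as $p\to1$. There are $2^H$ compositions of $H+1$. So the full cluster has depth $H$ with probability at most $2^H\varepsilon_1^{H+1}$. This gives (A2) with $A=A(d)$, uniformly for $p$ near $1$. It also shows that the density of the backbone tends to $1$ as $p\to1$.

The uniform law on $\{-1,0,1\}^d$ satisfies (6.8) for the same reasons as before, with variance $2t/3$ in place of $t/3$. Enlarge $A$ so that $A\ge C_d$. Then fix $T_0\ge T_*(d,A)$ so large that the Wasserstein constant in (6.8) is at most $\frac12(\log T_0)^{1/2-\delta}$.

As $p\to1$, all kernels on $B(0,2T_0)\times[0,T_0]$ are uniform with probability tending to $1$, and $v_t\to2t/3$ for each $t\le T_0$. So, for $p$ close enough to $1$, Theorem 3 applies with $s_0=2/3$ and $\varepsilon_0=1/16$. ∎
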